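\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\C}{{\bf C}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\PP}{{\bf P}^1}
\newcommand{\G}{\mathscr{G}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\thesubsubsection}{\arabic{subsubsection}}

\title[Separated variables and gluing functions]{Curves with separated variables,\\ gluing functions and\\ uniform boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that one can decide whether a plane algebraic curve lies in a curve $f(x)=g(y)$, with $f$ and $g$ non-constant rational functions. As in Raschel's method for discrete harmonic functions, the question reduces to a single gluing function, which we study through its local exponents. We show that a gluing function of large degree is a function of bounded degree followed by a map of trigonometric or elliptic type. Over a number field, its degree is therefore bounded in terms of the degrees of the curve and of the field alone. We deduce algorithms for intersecting subfields of a function field of one variable in characteristic zero, and for testing whether a quadrant walk with arbitrary steps has a finite orbit.
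\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Context}
Given a polynomial $L(x,y)$, called the kernel, consider the equation
\begin{equation}
\label{eq:fe}
     L(x,y)H(x,y)=f(x)-g(y).
\end{equation}
The unknowns $f$, $g$ and $H$ are rational functions, and the denominator of $H$ must be prime to $L$. Is there a solution with $f$ non-constant? For irreducible $L$, this asks whether the subfields $\C(x)$ and $\C(y)$ of the function field of the curve $L=0$ have a non-trivial intersection. The question occurs in the study of Poncelet porisms \cite{Fr}, in computer algebra \cite{Bin,Bu1,Bu2}, in algebraic dynamics \cite{Be,Kr}, and in lattice path enumeration, where $(f,g)$ is a pair of Tutte invariants \cite{BBR,BH}.

To our knowledge, no general decision procedure was known. The difficulty is that the degree of the smallest solution cannot be bounded in terms of the degree of $L$. In this article we find the only cause of this unboundedness, and we solve the decision problem. Let us first review the available methods.

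\subsubsection{} Polynomial solutions are well understood. Their structure is described by Fried and MacRae \cite{FM}, quadratic kernels are classified by Bilu \cite{Bil}, and Buchacher, Kauers and Pogudin \cite{BKP} give an algorithm. In that case one knows in advance where the poles of $f$ and $g$ are.

\subsubsection{} A rational solution exists if and only if a certain orbit is finite. This goes back to Fried \cite{Fr}; see also \cite{Be,BH,Kr}. Enumerating the orbit finds a solution when there is one, and runs forever otherwise. Buchacher's search for the poles of $f$ and $g$ \cite{Bu1} is also a semi-algorithm.

\subsubsection{} For the kernels of lattice walks, Bostan, Bousquet-M\'elou and Melczer \cite{BBM} give criteria that prove an orbit infinite. These are sufficient conditions only.

\subsubsection{} When $L$ has degree two in each variable, the orbit comes from a dihedral group acting on a curve of genus at most one, and the question is whether one automorphism has finite order. See \cite{FIM,FR,HS}, and \cite{DR,EHR} for recent work on such groups. In higher degree there is in general no group acting on the curve.

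\subsubsection{}\label{pt:gluing} In \cite{Ra}, Raschel shows that the generating function of a discrete harmonic function in the quarter plane satisfies an equation of the form \eqref{eq:fe}, with analytic unknowns and a kernel of degree two in each variable. He cancels the kernel, and expresses the solution as a rational function of one \emph{gluing function} $w$, which takes equal values at the two roots $x$ of the kernel. The nature of the solution is then read off from the local exponent $\pi/\theta$ of $w$ at a single point. With a formula from \cite{FR}, one has
\begin{equation}
\label{eq:raschel}
     w(x)=\sin^2\left(\frac{\pi}{\theta}\left[\arcsin T(x)-\frac{\pi}{2}\right]\right),
\end{equation}
where $T^2$ is a M\"obius map. For walks with drift, elliptic functions replace the sine.

\medskip

As in point \ref{pt:gluing}, our problem involves a gluing function. A conic shows what to expect. For $m\geq 2$, let
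\begin{equation}
\label{eq:conic}
     L(x,y)=x^2-2\cos(\pi/m)xy+y^2-\sin^2(\pi/m).
\end{equation}
Its zeros are the points $(\cos s,\cos(s+\pi/m))$. By \eqref{eq:fe}, the function $f(\cos s)$ has period $2\pi/m$. Hence $f$ is a rational function of the Chebyshev polynomial $w(x)=\cos(m\arccos x)$. The degree of $w$ is arbitrarily large, but $w$ has the shape \eqref{eq:raschel}, and the coefficients of $L$ generate a number field of large degree. We shall see that both features are general.

\subsection*{Results}
We work with arbitrary algebraic correspondences on a curve, which include those defined by kernels.
\setcounter{subsubsection}{0}

\subsubsection{} We show that along a fibre, the local exponent of the gluing function changes at a bounded number of places only (Section \ref{sec:fe}).

\subsubsection{} We deduce that a gluing function of large degree factors as $w=W\circ T$, where $T$ has bounded degree and the Galois closure of $W$ has genus zero or one (Theorem \ref{thm:form}).

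\subsubsection{} Over a number field of degree $\delta$, we bound the degree of $w$ by a computable function of $\delta$ and of the degree of the kernel (Theorem \ref{thm:bound}). The size of the coefficients plays no role, and transcendental parameters are allowed. For kernels of degree two in each variable, this statement contains Merel's theorem on the torsion of elliptic curves \cite{Me}, which is used in our proof.

\subsubsection{} We decide the solvability of \eqref{eq:fe}, compute intersections of function fields of one variable, and decide the finiteness of the orbit of any quadrant walk (Section \ref{sec:app}).

\section{Functional equations and gluing functions}
\label{sec:fe}

\subsection{Correspondences and their invariants}
Let $S$ be a smooth connected projective curve over $\C$, and let $\Gamma\subset S\times S$ be a reduced curve, possibly reducible. Denote by $\pi_1,\pi_2:\widetilde\Gamma\to S$ the projections from its normalization. We fix an integer $n\geq 2$ and assume:
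\begin{enumerate}[label=(H\arabic*),ref={\rm(H\arabic*)}]
\item\label{H1} No component of $\Gamma$ has the form $\{p\}\times S$ or $S\times\{p\}$;
\item\label{H2} The genus of $S$ and the degrees of $\pi_1,\pi_2$ are at most $n$, and the set $\Sigma\subset S$ of critical values of $\pi_1$ and $\pi_2$ has at most $n$ points;
\item\label{H3} $\Gamma$ is stable under $(p,q)\mapsto(q,p)$.
\end{enumerate}
A function $f\in\C(S)$ is an \emph{invariant} if $f\circ\pi_1=f\circ\pi_2$. Assumption \ref{H3} is harmless: adding to $\Gamma$ its transpose does not change the invariants, and at most doubles $n$.

The invariants form a field. If it is larger than $\C$, it is the function field of a smooth projective curve $Z$. We call the associated map
\begin{equation*}
     w:S\longrightarrow Z
\end{equation*}
the \emph{gluing function}, and we denote its degree by $D$. When $S=\PP$, also $Z=\PP$, and the invariants are the rational functions of $w$.

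Throughout, a quantity is \emph{bounded} if it is at most a computable function of $n$ alone.

\subsection{Plan of Section \ref{sec:fe}}
Section \ref{ss:kernel} turns \eqref{eq:fe} into a question on invariants. In Section \ref{ss:graph} the generic fibre of $w$ receives the structure of a vertex-transitive graph. In Section \ref{ss:exp} we prove that the local exponents of $w$ are constant on this graph away from a few edges. Section \ref{ss:key} contains two lemmas on graphs that exploit this fact.

\subsection{Cancelling the kernel}
\label{ss:kernel}
By a \emph{kernel} over a field $k\subset\C$ we mean a non-constant squarefree $L\in k[x,y]$ with no non-constant factor in $\C[x]$ or $\C[y]$. Let $X_i(y)$ be its roots as a polynomial in $x$. Let $\Gamma_L$ be the closure in $\PP\times\PP$ of the set of all pairs $(X_i(y),X_j(y))$.

\begin{lem}
\label{lem:kernel}
If $L$ has degree at most $d$ in each variable, then $\Gamma_L$ is defined over $k$ and satisfies \ref{H1}--\ref{H3} with $n=2d^4$. A function $f\in\C(x)$ is part of a solution of \eqref{eq:fe} if and only if it is an invariant of $\Gamma_L$.
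\end{lem}

\begin{proof}
The $X_i$ are non-constant, whence \ref{H1}, and \ref{H3} is clear. The definition of $\Gamma_L$ is invariant under $\Aut(\C/k)$. The curve is a union of components of $\mathrm{Res}_y(L(x,y),L(x',y))=0$, so its bidegree is at most $(d^2,d^2)$. The two projections have the same critical values. These are zeros of a discriminant, which is a non-zero binary form of degree at most $2d^4$.

Setting $x=X_i(y)$ in \eqref{eq:fe} gives $f(X_i(y))=g(y)$ for all $i$, so $f$ is an invariant. Conversely, if $f(X_i(y))$ does not depend on $i$, then it is a rational function $g(y)$, by Galois theory. The numerator of $f(x)-g(y)$ is then divisible by $L$, and its denominator is prime to $L$.
\end{proof}

\subsection{The orbit graph}
\label{ss:graph}
Put $K=\C(S)$. The non-constant points of $S$ over an algebraic closure $\overline K$ are the $\C$-embeddings $K\to\overline K$. Let $\eta$ be the inclusion. Call two distinct such points $u,v$ adjacent if $(u,v)\in\Gamma(\overline K)$. The connected component of $\eta$ is the \emph{orbit graph} $\G$. Its vertex set $V$ is the \emph{orbit}, and each vertex has at most $n$ neighbors. The next lemma is known \cite{Fr,Kr,Be,BH}; we recall its proof.

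\begin{lem}
\label{lem:orbit}
There is a non-constant invariant if and only if $V$ is finite. In that case $V$ is the set of all $D$ embeddings of $K$ over $\C(Z)$. If $S$ and $\Gamma$ are defined over $k\subset\C$, then so are $Z$ and $w$. If moreover $k(S)=k(f_1,\ldots,f_r)$, then $k(Z)$ is generated over $k$ by the coefficients of the polynomial
\begin{equation}
\label{eq:chow}
     \textstyle\prod_{v\in V}\big(\lambda_0-\sum_{i=1}^r\lambda_if_i(v)\big)
\end{equation}
in the indeterminates $\lambda_0,\ldots,\lambda_r$.
\end{lem}

\begin{proof}
An invariant takes the same value at all points of $V$. So if $Z$ exists, then $V$ consists of embeddings over $\C(Z)$, and $|V|\leq D$.

Conversely, let $V$ be finite, and let $k$ be a field of definition (possibly $\C$). The set $V$ is algebraic over $k(S)$ and stable under conjugation over $k(S)$. Hence the coefficients of \eqref{eq:chow} generate a subfield $K_0$ of $k(S)$. Each $v\in V$ extends to a $\C$-automorphism of $\overline K$. This automorphism maps the orbit of $\eta$ onto the orbit of $v$, so it preserves $V$ and fixes \eqref{eq:chow}. Every component of $\Gamma$ has a generic point $(\eta,v)$ with $v\in V$. Therefore $K_0$ consists of invariants.

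The $f_i$ are algebraic over $K_0$, and an embedding of $k(S)$ over $K_0$ sends $\sum\lambda_if_i$ to a root of \eqref{eq:chow}. So non-constant invariants exist, and
\begin{equation*}
     D\leq[K:\C K_0]\leq[k(S):K_0]\leq|V|\leq D.
\end{equation*}
All these numbers are equal, which proves the remaining assertions.
\end{proof}

From now on and until the end of Section \ref{sec:solving}, we assume that $V$ is finite. Let $G$ be the monodromy group of $w$, that is, the Galois group of the normal closure of $K/\C(Z)$. By Lemma \ref{lem:orbit}, it is a vertex-transitive subgroup of $\Aut(\G)$. Since $\Gamma$ is a union of components of $S\times_ZS$, we may also view $\G$ as the graph induced by $\Gamma$ on any unramified fibre of $w$.

\subsection{Local exponents}
\label{ss:exp}
Let $e(p)$ be the local exponent (ramification index) of $w$ at $p\in S$. Fix $z\in Z$, and identify $V$ with an unramified fibre close to $w^{-1}(z)$. Each $v\in V$ is close to one point $p(v)\in w^{-1}(z)$. Put $e_z(v)=e(p(v))$. The monodromy $\gamma_z\in G$ around $z$ permutes cyclically the $e(p)$ vertices close to each $p$.

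\begin{lem}
\label{lem:exp}
For every $z\in Z$:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\max e_z\leq n^n\min e_z$;
\item $e_z$ is constant if $z\notin w(\Sigma)$;
\item at most $n^2\max e_z$ edges of $\G$ join vertices with different values of $e_z$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(p,q)\in\Gamma$, and let $m_1,m_2\leq n$ be the ramification indices of $\pi_1,\pi_2$ at a point of $\widetilde\Gamma$ above $(p,q)$. The gluing relation $w\circ\pi_1=w\circ\pi_2$ gives $m_1e(p)=m_2e(q)$. Hence
\begin{equation}
\label{eq:step}
     e(q)\leq n\,e(p),\qquad\text{and}\qquad e(q)\leq e(p)\ \text{ if } p\notin\Sigma.
\end{equation}
If $u,v$ are adjacent, then $(p(u),p(v))\in\Gamma$, because $\Gamma$ is closed. So any two points of $w^{-1}(z)$ are joined by a chain of distinct points, in which consecutive points form a pair of $\Gamma$. Such a chain meets $\Sigma$ at most $n$ times, and never if $z\notin w(\Sigma)$. This proves (i) and (ii). By \eqref{eq:step} and \ref{H3}, an edge as in (iii) has an end $v$ with $p(v)\in\Sigma$. There are at most $n\max e_z$ such vertices, each of degree at most $n$.
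\end{proof}

\subsubsection*{Example 1 (the conic)}
For the kernel \eqref{eq:conic} with $m\geq3$, the graph $\G$ is a cycle of length $m$. Above $z=\infty$ the exponent is $m$. Above $z=\pm1$ it is $2$, except at the points $x=\pm1$, which form the set $\Sigma$.

\subsection{Two key lemmas}
\label{ss:key}
In this part, $\G$ is any connected vertex-transitive graph with $D<\infty$ vertices and degree at most $n$. We write $B(v,r)$ for the closed ball of radius $r$, and $\beta(r)$ for its cardinality.

The first lemma rests on a theorem of Jordan \cite[Section 3.3]{DiM}. There is an explicit function $J$ with the following property: if a primitive permutation group of degree $q>J(M)$ has a non-trivial element moving at most $M$ points, then it contains the alternating group.

\begin{lem}
\label{lem:support}
Let $N$ be the group generated by all automorphisms of $\G$ that move at most $M$ vertices. Let $p$ be an odd prime larger than $n$ and $M$. Then every orbit of $N$ has at most $M\max(J(M),p)$ elements.
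\end{lem}

\begin{proof}
Take an orbit with more than one element. Partition it into $q\geq2$ blocks on which $N$ acts primitively. Some generator moves a block, and so moves all its points. Thus blocks have at most $M$ elements, and this generator moves at most $M$ blocks.

Suppose that $q>\max(J(M),p)$. By Jordan's theorem, some $\tau\in N$ acts on the blocks as a $p$-cycle. Replacing $\tau$ by a power, we may assume that its order is a power of $p$. It preserves some block, and fixes it pointwise since $M<p$. Since $n<p$, whenever $\tau$ fixes a vertex it fixes all its neighbors. So $\tau$ is the identity, a contradiction.
\end{proof}

The second lemma deals with graphs that can be cut into two large pieces along few edges. DeVos and Mohar \cite{DM} proved that such graphs look like rings. We give a direct proof of the weaker statement that we need. Its first step is the averaging argument of \cite{BS,CSC}, and its second step is the tripod argument of \cite{BFT}.

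\begin{lem}
\label{lem:ring}
Given $\kappa\geq1$, let $j$ be the least integer with $(4/3)^j>8\kappa$, and put
\begin{equation*}
     h=3^j,\qquad\rho=40h,\qquad M(\kappa)=10^4\kappa h.
\end{equation*}
Assume that at most $\kappa$ edges leave a set $A$ of vertices, and that both $A$ and its complement have at least $M(\kappa)$ elements. Then the vertices have an $\Aut(\G)$-invariant partition into blocks of size at most $\beta(3\rho)$, on which $\Aut(\G)$ induces a group of order at most $D\cdot\beta(4\rho)!$.
\end{lem}

\begin{proof}
\emph{Step 1: linear growth.} We may assume that $|A|\leq D/2$. For $\tau$ uniformly distributed in $\Aut(\G)$, put $c(u,v)=D\cdot\mathrm{Prob}[\tau u\in A,\ \tau v\notin A]$. This quantity satisfies the triangle inequality, and is at most $\kappa$ for adjacent vertices. Hence for all $r$,
\begin{equation*}
     \kappa r\beta(r)\geq\sum_{v\in B(u,r)}c(u,v)=\sum_{a\in A}|B(a,r)\setminus A|\geq|A|\,(\beta(r)-|A|).
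\end{equation*}
Let $r$ be the largest integer smaller than $|A|/(2\kappa)$. Then $r\geq120\rho$, and the above inequality forces
\begin{equation*}
     \beta(r)<2|A|\leq\min(D,4\kappa(r+1)).
\end{equation*}
In particular there is a geodesic of length $r$. For an integer $0\leq s\leq r/2$, we can center along it at least $(r+1)/(4s+2)$ disjoint balls of radius $s$, all inside one ball of radius $r$. Therefore
\begin{equation}
\label{eq:linear}
     \beta(s)\leq8\kappa(2s+1),\qquad 0\leq s\leq r/2.
\end{equation}

\emph{Step 2: charts.} A \emph{chart at $v$} is a real function $\phi$ on $B(v,20\rho)$ such that
\begin{equation}
\label{eq:chart}
     \big|\,|\phi(u)-\phi(u')|-\dist(u,u')\,\big|\leq2h
\end{equation}
for all $u,u'$ in this ball. Let us show that charts exist. By transitivity, $v$ is the midpoint of a geodesic $(\ell_t)_{|t|\leq60\rho}$. For $u\in B(v,20\rho)$, let $\ell_t$ be a point of this geodesic nearest to $u$. Then $|t|\leq40\rho$.

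Suppose that $\dist(u,\ell_t)\geq h$. For $s=3^i$ with $0\leq i<j$, let $u_s$ be the vertex at distance $s$ from $\ell_t$ on a geodesic from $\ell_t$ to $u$. The four vertices $\ell_t,\ell_{t-s},\ell_{t+s},u_s$ are at mutual distances at least $s$. The balls of radius $(s-1)/2$ around them are disjoint, so $\beta((3s-1)/2)\geq4\beta((s-1)/2)$. By induction $\beta((h-1)/2)\geq4^j>8\kappa h$, which contradicts \eqref{eq:linear}. Thus $\dist(u,\ell_t)<h$, and $\phi(u)=t$ defines a chart.

\emph{Step 3: heights.} For a chart $\phi$ at $v$, let $\sigma_\phi(u,z)$ be the sign of $\phi(u)-\phi(z)$ if $\dist(u,z)>\rho$, and $0$ otherwise. Define
\begin{equation*}
     \textstyle F_\phi(u)=\sum_{z\in B(v,20\rho)}\sigma_\phi(u,z),\qquad u\in B(v,20\rho).
\end{equation*}
We prove two properties:
\begin{enumerate}[label=(\alph*)]
\item If $\dist(u,u')>3\rho$, then $F_\phi(u)\neq F_\phi(u')$;
\item If $\psi$ is a chart at a vertex of $B(v,8\rho)$, then $F_\psi=\epsilon F_\phi+c$ on $B(v,8\rho)$, for some constants $\epsilon=\pm1$ and $c$.
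\end{enumerate}
For (a), we may assume that $\phi(u')-\phi(u)>3\rho-2h$. If $\sigma_\phi(u,z)\geq0$, then $\phi(z)\leq\phi(u)+\rho+2h$. So $\phi(u')-\phi(z)>2\rho-4h$, and $\sigma_\phi(u',z)=1$. Thus $\sigma_\phi(u',z)\geq\sigma_\phi(u,z)$ for all $z$, with strict inequality at $z=u$.

For (b), note that both charts are defined on $B(v,9\rho)$. Let $u\in B(v,8\rho)$. If $\dist(v,z)>9\rho$, then $\dist(u,z)>\rho$ and $|\phi(v)-\phi(z)|>|\phi(v)-\phi(u)|$, so that $\sigma_\phi(u,z)=\sigma_\phi(v,z)$. Hence only the vertices $z\in B(v,9\rho)$ contribute to $F_\phi(u)-F_\phi(v)$. The same holds for $\psi$. It remains to see that $\sigma_\psi=\epsilon\sigma_\phi$ on pairs of points of $B(v,9\rho)$.

Choose $a,b$ in this ball at distance $18\rho$. Writing $\phi_u$ for $\phi(u)$, we have
\begin{equation*}
     2(\phi_u-\phi_z)(\phi_b-\phi_a)=(\phi_u-\phi_a)^2+(\phi_z-\phi_b)^2-(\phi_u-\phi_b)^2-(\phi_z-\phi_a)^2.
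\end{equation*}
Let $u,z\in B(v,9\rho)$ with $\dist(u,z)>\rho$. By \eqref{eq:chart}, the left side exceeds $34\rho^2$ in absolute value. When $\phi$ is replaced by $\psi$, each square changes by at most $4h\cdot38\rho<4\rho^2$. So the left side keeps its sign. This proves (b), with $\epsilon$ the sign of $(\phi_b-\phi_a)(\psi_b-\psi_a)$.

\emph{Step 4: blocks.} Write $u\approx v$ if $\dist(u,v)\leq3\rho$ and $F_\phi(u)=F_\phi(v)$ for a chart $\phi$ at $v$. By (b), the choice of the chart is irrelevant. Using (a), and (b) with a chart at $u$, we get
\begin{equation}
\label{eq:level}
     u'\approx u\iff F_\phi(u')=F_\phi(u),\qquad u,u'\in B(v,8\rho).
\end{equation}
So $\approx$ is an equivalence relation, whose classes have at most $\beta(3\rho)$ elements. It is invariant under any automorphism $\tau$, since $\phi\circ\tau$ is a chart at $\tau^{-1}v$ and $F_{\phi\circ\tau}=F_\phi\circ\tau$.

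Assume that $\tau u\approx u$ for all $u\in B(v,4\rho)$. Then $\dist(v,\tau v)\leq3\rho$, and (b) gives $F_\phi\circ\tau=\epsilon F_\phi+c$ on $B(v,8\rho)$. On $B(v,4\rho)$ we have $F_\phi\circ\tau=F_\phi$ by \eqref{eq:level}, and $F_\phi$ is not constant there by (a). Hence $\epsilon=1$ and $c=0$. By \eqref{eq:level} again, $\tau u\approx u$ for all $u\in B(v,5\rho)$. Our assumption thus passes from $v$ to its neighbors, and $\tau$ preserves every class. In particular the pointwise stabilizer of $B(v,4\rho)$ acts trivially on the classes. Its index in $\Aut(\G)$ is at most $D\cdot\beta(4\rho)!$.
\end{proof}

\section{Determining the gluing function}
\label{sec:solving}

We can now state the two main results. In both, $\Gamma$ satisfies \ref{H1}--\ref{H3} and has a non-constant invariant, and $D$ is the degree of its gluing function $w:S\to Z$.

\begin{thm}
\label{thm:form}
There is a computable function $C(n)$ such that, if $D>C(n)$, then
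\begin{equation*}
     w=W\circ T,
\end{equation*}
where $T:S\to S'$ has degree at most $C(n)$, and the Galois closure of $W:S'\to Z$ has genus $0$ or $1$.
\end{thm}

Say that a field $k\subset\C$ has \emph{degree at most $\delta$} if $[k:\Q(t_1,\ldots,t_s)]\leq\delta$ for some $s\geq0$ and some algebraically independent $t_1,\ldots,t_s\in k$. Every finitely generated subfield of $\C$ has this property for some $\delta$.

\begin{thm}
\label{thm:bound}
There is a computable function $C(n,\delta)$ such that, if $S$ and $\Gamma$ are defined over a field of degree at most $\delta$, then $D\leq C(n,\delta)$.
\end{thm}

In Section \ref{ss:mono} we show that $G$ acts almost freely on a system of bounded blocks. Theorems \ref{thm:form} and \ref{thm:bound} are deduced in Sections \ref{ss:form} and \ref{ss:bound}.

\subsection{The monodromy group}
\label{ss:mono}

\begin{prop}
\label{prop:blocks}
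The orbit $V$ has an $\Aut(\G)$-invariant partition into blocks of bounded size, such that the group $\overline G$ induced by $G$ on the set of blocks has stabilizers of bounded order.
\end{prop}

The proof uses the principle that a covering of low genus with nearly uniform ramification has a Euclidean signature. This is familiar in the study of such coverings; compare \cite{NZ,Pak}.

\begin{proof}
It is enough to find bounded blocks for which $|\overline G|/D$ is bounded. If $D$ is bounded, singletons will do. So we may assume that $D$ exceeds any given bounded quantity. Put
\begin{equation*}
     m=100n^n,\qquad\kappa=n^2m,\qquad M=M(\kappa).
\end{equation*}
If the hypothesis of Lemma \ref{lem:ring} holds, we are done. We therefore assume that
\begin{equation}
\label{eq:nocut}
     \text{if at most $\kappa$ edges leave $A\subset V$, then $|A|<M$ or $|A|>D-M$.}
\end{equation}

We first attach a typical exponent $\nu(z)$ to each $z\in Z$. If $\min e_z>100$, put $\nu(z)=\infty$. Otherwise, by Lemma \ref{lem:exp}, we have $\max e_z\leq m$, and at most $\kappa$ edges leave each level set of $e_z$. Since $D>mM$, some level set has more than $M$ elements, hence more than $D-M$ by \eqref{eq:nocut}. Let $\nu(z)\leq m$ be the value of $e_z$ on it. Then
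\begin{equation}
\label{eq:small}
     \gamma_z^{\nu(z)}\text{ moves fewer than $M$ vertices whenever }\nu(z)<\infty.
\end{equation}

Let $g_S$ and $g_Z$ be the genera of $S$ and $Z$. The Riemann--Hurwitz formula reads
\begin{equation}
\label{eq:RH}
     \frac{2g_S-2}{D}=2g_Z-2+\sum_{z\in Z}r(z),\qquad r(z)=\frac1D\sum_{v\in V}\Big(1-\frac1{e_z(v)}\Big).
\end{equation}
We compare it with
\begin{equation*}
     \chi=2g_Z-2+\sum_{z\in Z}\Big(1-\frac1{\nu(z)}\Big).
\end{equation*}
If $\nu(z)<\infty$, then $r(z)$ and $1-1/\nu(z)$ differ by at most $M/D$. By Lemma \ref{lem:exp} (ii), they are equal unless $z\in w(\Sigma)$. If $\nu(z)=\infty$, then $0.99<r(z)<1$, and \eqref{eq:RH} allows at most two such points once $D>3n$. Hence
\begin{equation*}
     -\frac{2+nM}{D}\leq\chi\leq\frac1{50}+\frac{2n+nM}{D}.
\end{equation*}
The number $m!\,\chi$ is an integer, so the left inequality gives $\chi\geq0$ for large $D$. Classically, a positive number of the form of $\chi$ is at least $1/42$. So the right inequality gives $\chi=0$ for large $D$.

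It follows that either $g_Z=1$ and $\nu\equiv1$, or $g_Z=0$ and the values $\nu(z)>1$ form one of the lists
\begin{equation*}
     (2,2,2,2),\quad(3,3,3),\quad(2,4,4),\quad(2,3,6),\quad(\infty,\infty),\quad(2,2,\infty).
\end{equation*}
Let $\Pi$ be the fundamental group of the orbifold $(Z,\nu)$. It is obtained from the fundamental group of $Z$ minus the critical values of $w$ by killing the $\nu(z)$-th power of a loop around $z$, for each $z$ with $\nu(z)<\infty$. In all seven cases $\Pi$ has a normal subgroup ${\bf Z}$ or ${\bf Z}^2$ of index at most $6$.

Let $N$ be the group of Lemma \ref{lem:support}. It is normal in $\Aut(\G)$, so its orbits form an invariant partition, and they have bounded size. We take them as blocks. By \eqref{eq:small}, $\overline G$ is a quotient of $\Pi$. So it has an abelian normal subgroup $\overline G_0$ of index at most $6$. Let $G_0$ be its preimage in $G$.

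The group $G_0N\subset\Aut(\G)$ has at most $6$ orbits on $V$. The quotient graph is connected and its paths lift to $\G$, so each of these orbits meets a given ball $B(v,5)$. An element of $G_0$ that fixes this ball pointwise therefore fixes one block in each orbit of $\overline G_0$. As $\overline G_0$ is abelian, it fixes all blocks. We conclude that $|\overline G|\leq6D\cdot\beta(5)!$.
\end{proof}

\subsection{Form of the gluing function}
\label{ss:form}

\begin{proof}[Proof of Theorem \ref{thm:form}]
The partition of Proposition \ref{prop:blocks} is $G$-invariant. It thus defines a factorization $w=W\circ T$ through a curve $S'$, in which $\deg T$ is the size of a block. The Galois closure $E\to Z$ of $W$ has group $\overline G$. The degree $b$ of $E\to S'$ is the order of a stabilizer, so it is bounded.

The field $\C(E)$ is generated by the conjugates of $\C(S')$. Each of them has genus at most $n$ and index $b$. At most $1+\log_2b$ conjugates are needed, since each one that enlarges the compositum at least halves its index. Now the Castelnuovo--Severi inequality \cite[Theorem 3.11.3]{St} says that if two function fields of genera $g_1,g_2$ have indices $b_1,b_2$ in their compositum, then the latter has genus at most $b_1g_1+b_2g_2+(b_1-1)(b_2-1)$. Applying it repeatedly shows that the genus $g_E$ of $E$ is bounded.

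If $g_E\geq2$, Hurwitz's bound on automorphism groups gives
\begin{equation*}
     D/\deg T\leq|\overline G|\leq84(g_E-1),
\end{equation*}
so that $D$ is bounded. This proves the theorem.
\end{proof}

The maps $W$ are easy to describe. If $g_E=0$ and $\deg W>60$, then $\overline G$ is cyclic or dihedral. Up to M\"obius maps, $W$ is then $x^m$, $x^m+x^{-m}$ or $\cos(m\arccos x)$. If $g_E=1$, then $W$ is induced by an isogeny of elliptic curves, after dividing its source and its target by cyclic groups of order at most $6$. So the trigonometric and elliptic maps met in \cite{Ra} account for all gluing functions of large degree.

\subsection{Bounding the degree}
\label{ss:bound}
We use the theorem of Merel \cite{Me}, in the effective form due to Parent \cite{Pa}: there is a computable function $\mu$ such that an elliptic curve over a number field of degree at most $\delta$ has at most $\mu(\delta)$ rational torsion points.

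\begin{lem}
\label{lem:merel}
Let $E$ be a smooth projective curve of genus $0$ or $1$ over a field $k$ of degree at most $\delta$. The order of a finite group of $k$-automorphisms of $E$ is at most a computable function of $\delta$.
\end{lem}

\begin{proof}
In genus $0$, the group embeds in $\mathrm{PGL}_2(k_1)$, with $[k_1:k]\leq2$. It has order at most $60$, or it has a cyclic subgroup of index at most $2$. If this subgroup has order $m$, then $k_1$ contains $\cos(2\pi/m)$. Algebraic numbers in $k_1$ have degree at most $2\delta$, so Euler's function satisfies $\varphi(m)\leq4\delta$.

In genus $1$, the translations form a subgroup of index at most $6$, which embeds in the group of $k$-points of the Jacobian of $E$. The field $k$ is the function field of a finite cover $U'\to U$ of degree at most $\delta$, where $U$ is a dense open subset of an affine space over $\Q$. After shrinking $U$, the Jacobian extends to a family of elliptic curves over $U'$, and our torsion points extend to disjoint sections. Specializing at a point above a rational point of $U$, we see that there are at most $\mu(\delta)$ of them.
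\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Let $k$ be the field of definition. We may assume that $D>C(n)$, and we keep the notation of Section \ref{ss:form}, so that $g_E\leq1$. We show that $E$ and the action of $\overline G$ are defined over an extension of $k$ of bounded degree.

By Lemma \ref{lem:orbit}, $w$ is defined over $k$. Let $A$ be the Galois group of the normal closure of $k(S)/k(Z)$. It contains $G$ as a normal subgroup. It acts on $V$ by automorphisms of $\G$, because $\Gamma$ is defined over $k$. Hence it permutes the blocks of Proposition \ref{prop:blocks}. Let $\overline A$ be the induced group, let $F/k(Z)$ be the Galois extension with group $\overline A$, and let $k'$ be the algebraic closure of $k$ in $F$. Then
\begin{equation*}
     \C F=\C(E),\qquad\mathrm{Gal}(F/k'(Z))=\overline G,\qquad[k':k]=[\overline A:\overline G].
\end{equation*}
So $F$ is the function field of a model of $E$ over $k'$, on which $\overline G$ acts by $k'$-automorphisms.

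Fix a block $\mathcal B$. Let $\mathcal U$ be the set of $\tau\in\overline G$ such that $\tau\mathcal B$ equals $\mathcal B$ or is joined to it by an edge. By Proposition \ref{prop:blocks}, $|\mathcal U|$ is bounded. Since $\G$ is connected and $\overline G$ is transitive, $\mathcal U$ generates $\overline G$. The stabilizer $\overline A_{\mathcal B}$ permutes $\mathcal U$ by conjugation. An element that acts trivially on $\mathcal U$ commutes with the transitive group $\overline G$ and fixes $\mathcal B$, so it is the identity. Therefore
\begin{equation*}
     [k':k]=[\overline A_{\mathcal B}:\overline G_{\mathcal B}]\leq|\mathcal U|!.
\end{equation*}
Lemma \ref{lem:merel}, applied over $k'$, bounds $|\overline G|$ by a computable function of $n$ and $\delta$. Finally $D\leq|\overline G|\deg T$.
\end{proof}

\subsection{Examples}

\subsubsection*{Example 1 (continued)}
For the conic \eqref{eq:conic} we have $D=m$, while $n$ does not depend on $m$. So the dependence on $\delta$ in Theorem \ref{thm:bound} is necessary. If $x$ is replaced by a polynomial $T(x)$ in \eqref{eq:conic}, the gluing function becomes $\cos(m\arccos T(x))$. This explains the inner factor in Theorem \ref{thm:form}.

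\subsubsection*{Example 2 (torsion points)}
Let $a$ be a rational point of an elliptic curve over a number field, with $2a\neq0$. Let $\xi$ be the abscissa in a Weierstrass model. The points $(\xi(s),\xi(s+a))$ are the zeros of a kernel of degree two in each variable. The orbit consists of the functions $\xi(s+2ja)$, $j\in{\bf Z}$, so its size is the order of $2a$. Theorem \ref{thm:bound} thus implies Merel's theorem.

\section{Applications}
\label{sec:app}

In this section $k\subset\C$ is an explicitly given finitely generated field, of degree at most $\delta$. Polynomials can be factored over such a field and over its finitely generated extensions. All our applications come from the following statement.

\begin{thm}
\label{thm:algo}
There is an algorithm which, given $S$ and $\Gamma$ over $k$ satisfying \ref{H1}, decides whether $\Gamma$ has a non-constant invariant, and computes generators of the field of invariants.
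\end{thm}

\begin{proof}
Symmetrize $\Gamma$, and compute an $n$ for which \ref{H2} holds. Starting from $\eta$, enumerate the orbit, adjoining to $k(S)$ the coordinates of the neighbors of each point found. If more than $C(n,\delta)$ points appear, all invariants are constant, by Lemma \ref{lem:orbit} and Theorem \ref{thm:bound}. Otherwise the enumeration ends, and \eqref{eq:chow} gives generators.
\end{proof}

In the language of \cite{Be}, one can decide whether a self-correspondence of a curve over $k$ is finitary.

\subsection{Separated variables}

\begin{cor}
\label{cor:sep}
Let $L$ be a kernel over $k$, of degree at most $d$ in each variable. One can decide whether \eqref{eq:fe} has a solution over $\C$ with $f$ non-constant. If it does, one can compute $w\in k(x)$ and $\widetilde w\in k(y)$, of degrees at most $C(2d^4,\delta)$, such that the solutions are given by
\begin{equation*}
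     f=R\circ w,\qquad g=R\circ\widetilde w,\qquad R\in\C(t).
\end{equation*}
\end{cor}

\begin{proof}
Apply Theorems \ref{thm:bound} and \ref{thm:algo} to $\Gamma_L$, using Lemma \ref{lem:kernel}. By L\"uroth's theorem in its constructive form, we may take for $w$ any non-constant coefficient of the minimal polynomial $\prod_{v\in V}(\lambda-x(v))$ of $x$ over $k(Z)$. Put $\widetilde w(y)=w(X_i(y))$. This is the gluing function obtained by exchanging $x$ and $y$, so it obeys the same bound.
\end{proof}

\subsection{Intersection of fields}

\begin{cor}
\label{cor:fields}
Let $S$ be a geometrically connected curve of genus $g$ over $k$. Let $K_1,K_2$ be subfields of $k(S)$ that contain $k$ and have index at most $d$. Then $K_1\cap K_2$ is computable. It equals $k$, or its index in $k(S)$ is at most $C(4d(g+d),\delta)$.
\end{cor}

\begin{proof}
Let $S\to S_i$ be the map defined by $K_i$, and take $\Gamma=(S\times_{S_1}S)\cup(S\times_{S_2}S)$. Its invariants in $k(S)$ are the elements of $K_1\cap K_2$. Its projections have degree at most $2d$. Their critical values lie above those of the maps $S\to S_i$, and each of these maps has at most $2g+2d$ critical values. So \ref{H2} holds with $n=4d(g+d)$, and Theorems \ref{thm:bound} and \ref{thm:algo} apply.
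\end{proof}

For $S=\PP$, this decides whether two rational functions $P_1,P_2$ have a common left multiple $R_1\circ P_1=R_2\circ P_2$ with $R_1,R_2$ non-constant.

\subsection{Walks with large steps}
Let $P(x,y)=\sum_{|i|,|j|\leq s}p_{i,j}x^iy^j$ be the step polynomial of a walk in the quarter plane, with weights in $k$. Assume that it depends on both variables. The \emph{orbit of the walk} \cite{BBM} is the set of pairs, with entries algebraic over $k(x,y)$, that can be reached from $(x,y)$ by changing one coordinate at a time without changing the value of $P$.

\begin{cor}
\label{cor:walks}
The orbit of the walk is infinite or has at most $2s\,C(32s^4,\delta)$ elements. In particular, its finiteness is decidable.
\end{cor}

\begin{proof}
Put $t=1/P(x,y)$. Then $t$ and $x$ are algebraically independent over $k$. The field $k(t)$, embedded in $\C$, has degree at most $\delta$. The numerator $L(X,Y)$ of $1-tP(X,Y)$, in lowest terms, is linear in $t$ with coprime coefficients. So it is irreducible over $k(t)$. As it involves both $X$ and $Y$, it is a kernel, of degree at most $2s$ in each variable. The first coordinates of the pairs in the orbit of the walk form the orbit $V$ of $\Gamma_L$, and each occurs in at most $2s$ pairs. We conclude with Lemmas \ref{lem:kernel} and \ref{lem:orbit} and Theorem \ref{thm:bound}.
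\end{proof}

For rational weights, the bound depends only on the length of the steps.

\subsection{Harmonic functions vanishing on a curve}
Our last application is again a Dirichlet problem, this time for the classical Laplacian.

\begin{cor}
Assume that $k\subset{\bf R}$. Let $Q\in k[X,Y]$ be absolutely irreducible, with an infinite set $\mathcal C$ of real zeros. One can decide whether there is a non-constant $R\in\C(z)$ such that the harmonic function $\mathrm{Im}\,R(X+iY)$ vanishes on $\mathcal C$ outside the poles.
\end{cor}

\begin{proof}
The polynomial $L(x,y)=Q(\frac{x+y}2,\frac{x-y}{2i})$ is a kernel over $k(i)$. Let a bar denote conjugation of coefficients. If $R$ exists, then $R(x)-\overline R(y)$ vanishes at infinitely many zeros of $L$, and so yields a solution of \eqref{eq:fe}. Conversely, if $(f,g)$ is a non-constant solution, then $\overline{f(z)}=\overline g(z)$ on $\mathcal C$. Hence $f+\overline g$ and $i(f-\overline g)$ are real on $\mathcal C$, and one of them is not constant. Corollary \ref{cor:sep} completes the proof.
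\end{proof}

\section{Possible extensions}

We close with three questions that this article does not answer.

\subsection{Size of the bound}
Our proof gives a very large function $C(n,\delta)$, and we do not claim that the algorithm of Theorem \ref{thm:algo} is practical. It would be useful to know whether $C(n,\delta)$ can be taken polynomial in $n$ for fixed $\delta$.

\subsection{The inhomogeneous equation}
Decoupling functions \cite{BBR,BH,Bu2} solve \eqref{eq:fe} with a given rational function $r(x,y)$ added to the right side. When the orbit is finite, their existence can be decided \cite{BH,Bu2}, and Theorem \ref{thm:algo} recognizes this case. When it is infinite, one would have to bound the finite orbits of special points. These carry no transitive monodromy action, so Section \ref{ss:key} does not apply to them.

\subsection{Higher dimension}
Invariants and orbits make sense for correspondences on varieties of any dimension, and appear for walks in orthants \cite{BBM}. We do not know whether Theorem \ref{thm:bound} holds there. Our argument depends on formula \eqref{eq:RH} and on the finiteness of $\Sigma$, which are both specific to curves.

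\end{document}
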